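\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{tikz}
\usepackage{enumitem}

\title[Smaller trees and one pair of brackets]{Counting smaller trees in the Tamari order with one pair of brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\BT}{\mathcal{B}}
\newcommand{\rt}[1]{\Big[\,#1\,\Big]}

\begin{document}

\begin{abstract}
Ch\^atel and Pons proved that a polynomial computed recursively on a binary tree $T$ enumerates the trees below $T$ in the Tamari order by the length of their left border. We give a short proof that starts from the definition of the order and relies on no other result. Trees are written as bracket words, and we only have to watch the brackets of the root during a single rotation.

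Ch\^atel et Pons ont montr\'e qu'un polyn\^ome d\'efini par r\'ecurrence sur un arbre binaire $T$ \'enum\`ere les arbres inf\'erieurs \`a $T$ pour l'ordre de Tamari selon la longueur de leur bord gauche. Nous en donnons une preuve courte qui n'utilise que la d\'efinition de l'ordre. Les arbres sont \'ecrits comme des mots bien parenth\'es\'es, et il suffit de suivre les crochets de la racine au cours d'une seule rotation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Rotations define a partial order on the binary trees of a given size, the \emph{Tamari order}, which is a lattice \cite{HT}. Its intervals were enumerated by Chapoton \cite{Chap} by means of a functional equation. Ch\^atel and Pons \cite{CP13, CP15} then observed that the bilinear operator in this equation can be evaluated along one tree at a time, which gives the following polynomials.

\begin{Definition}
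\label{def:poly}
The \emph{Tamari polynomials} are given by $\BT_\emptyset := 1$ and, for a binary tree $T$ with left subtree $L$ and right subtree $R$, by
\begin{equation}
\label{eq:rec}
\BT_T(x) := x\, \BT_L(x)\, \frac{x \BT_R(x) - \BT_R(1)}{x-1}.
\end{equation}
The polynomials $\tilde{\BT}_T$ are given by the same recursion with $L$ and $R$ exchanged.
\end{Definition}

Write $\ell(S)$ and $r(S)$ for the numbers of nodes on the left border and on the right border of a tree $S$. Our purpose is to give a simpler proof of the main theorem of \cite{CP13}.

\begin{Theorem}[Ch\^atel and Pons]
\label{thm:main}
For every binary tree $T$,
\begin{equation}
\BT_T(x) = \sum_{S \leq T} x^{\ell(S)}
\qquad \text{and} \qquad
\tilde{\BT}_T(x) = \sum_{S \geq T} x^{r(S)}.
\end{equation}
In particular, there are $\BT_T(1)$ trees $S \leq T$ and $\tilde{\BT}_T(1)$ trees $S \geq T$.
\end{Theorem}

The original proof encodes intervals by interval-posets, which are justified through sylvester classes and the weak order on permutations. The theorem can also be extracted from several other recursive descriptions of the order. Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle \cite{BMFPR} obtain theirs by first proving that the order is the componentwise comparison of certain vectors, similar to the bracket vectors of \cite{HT}. Zeilberger \cite{Zeil} obtains his by cut elimination in a sequent calculus. Menous, Novelli and Thibon \cite{MNT} work on plane forests and reorder a sequence of rotations so that those at the root come last; see also \cite[Proposition~20]{Foissy}.

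The closest work, and the most elementary that we know, is Chapoton's own decomposition \cite[Sections~4 and~5]{Chap}, written with the opposite orientation of the order and restated in \cite{BCP}. It has two stages. The first attaches to each tree a composition of its size, shows that compositions vary monotonically, deduces that the order factors along the left border, and so reduces to indecomposable intervals. The second describes these intervals by erasing the leftmost edge from a chain of rotations.

The description of smaller trees that we use (Proposition~\ref{prop:main}) is equivalent to Chapoton's, and the idea of erasing one node is his: when the left subtree is empty, our argument amounts to his second stage. The simplification is that the first stage can be dropped entirely. If we follow the root of $T$, whatever its left subtree, a single invariant does all the work, and it is checked on one rotation in two cases. We need no encoding of intervals, no comparison criterion, no factorization lemma and no reordering of rotations.

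Section~\ref{sec:def} fixes the notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:poly}. In Section~\ref{sec:final}, we read off the functional equation and the bivariate refinement of \cite{CP13}.

\section{Definitions of trees and bracket words}
\label{sec:def}

\subsection{Rotations and Tamari order}

A \emph{binary tree} is either empty or a pair $(L,R)$ of binary trees attached to a root node. Its \emph{left border} is the path that leaves the root through left children, so that $\ell(\emptyset) = 0$ and $\ell((L,R)) = \ell(L)+1$. The right border is symmetric.

\begin{Definition}
A \emph{left rotation} replaces a subtree $(W,(X,Y))$ by $((W,X),Y)$, as in Figure~\ref{fig:rotation}. Its inverse is a \emph{right rotation}. In the \emph{Tamari order}, $S \leq T$ means that zero or more left rotations lead from $T$ to $S$.
\end{Definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
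\node (a) at (-3.5,1) {$\bullet$};
\node (b) at (-2.7,0) {$\bullet$};
\node (W1) at (-4.3,0) {$W$};
\node (X1) at (-3.4,-1) {$X$};
\node (Y1) at (-2,-1) {$Y$};
\draw (W1) -- (a.center) -- (b.center) -- (X1);
\draw (b.center) -- (Y1);
\node at (-3.2,-2) {$W[X[Y]]$};
\node at (0,0) {$\longrightarrow$};
\node (c) at (3.5,1) {$\bullet$};
\node (d) at (2.7,0) {$\bullet$};
\node (Y2) at (4.3,0) {$Y$};
\node (W2) at (2,-1) {$W$};
\node (X2) at (3.4,-1) {$X$};
\draw (Y2) -- (c.center) -- (d.center) -- (W2);
\draw (d.center) -- (X2);
\node at (3.2,-2) {$W[X][Y]$};
\end{tikzpicture}
\caption{A left rotation, on trees and on words.}
\label{fig:rotation}
\end{figure}

\subsection{Trees as bracket words}

We write the empty tree as the empty word and the tree $(L,R)$ as $L[R]$. This is the usual bijection between binary trees and well-bracketed words (see \cite[Section~2.1]{CP15}): such a word, if non-empty, is uniquely of the form $L[R]$, the two displayed brackets being the last letter and its partner. From now on, capital letters stand for trees, that is, for well-bracketed words, possibly empty. A \emph{block} is a factor $[Z]$, made of two matching brackets and what they enclose. Rotations and left borders translate as follows.

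\begin{enumerate}[label=(\roman*), ref=(\roman*)]
\item \label{it:split}
Nodes correspond to blocks: the subtree rooted at a node is a factor $W[Z]$, and the block of the node is $[Z]$. By Figure~\ref{fig:rotation}, the left rotations are therefore exactly the replacements
\[
[X[Y]] \longrightarrow [X][Y]
\]
of a block, anywhere in the word. We call this \emph{splitting} the block.

\item \label{it:cut}
Going down the left border writes a tree $D$ as $[Z_1] \cdots [Z_k]$ with $k = \ell(D)$, and this is its only expression as a product of blocks. Hence $\ell$ is additive under concatenation, and $D$ has exactly one factorization $D = BC$ for each value $0, 1, \dots, \ell(D)$ of $\ell(C)$.
\end{enumerate}

\section{Tamari polynomials}
\label{sec:poly}

\subsection{Description of the smaller trees}

\begin{Proposition}
\label{prop:main}
The trees $S \leq L[R]$ are the words
\begin{equation}
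\label{eq:form}
S = A[B]C \qquad \text{with} \qquad A \leq L \quad \text{and} \quad BC \leq R,
\end{equation}
and each of them comes from only one triple $(A,B,C)$.
\end{Proposition}

\begin{proof}
Take $A \leq L$ and $BC \leq R$. Left rotations inside $L$ and $R$ turn $L[R]$ into $A[BC]$. Splitting the displayed block $\ell(C)$ times pushes out $C$ one block at a time and leaves $A[B]C$. So $A[B]C \leq L[R]$.

Conversely, $L[R]$ has the form \eqref{eq:form}, with $C$ empty. It is thus enough to check that this form survives when one block of $A[B]C$ is split.
\begin{itemize}
\item If the block is $[B]$, then $B = X[Y]$ and the triple becomes $(A,\, X,\, [Y]C)$. Neither $A$ nor $BC$ changes.
\item Any other block lies within $A$, $B$ or $C$, since these words are well bracketed. Splitting it applies a left rotation to $A$ or to $BC$, which preserves both inequalities.
\end{itemize}

Finally, rotations preserve length. So $A$ is the prefix of $S$ that has the length of $L$, the block starting at the next letter is $[B]$, and the rest is $C$.
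\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_T(x) := \sum_{S \leq T} x^{\ell(S)}$, so that $f_\emptyset = 1$. Since $\ell(A[B]C) = \ell(A) + 1 + \ell(C)$, Proposition~\ref{prop:main} and \ref{it:cut} give, with $D = BC$,
\begin{align*}
f_{L[R]}(x)
&= x \sum_{A \leq L} x^{\ell(A)} \sum_{D \leq R} \left( 1 + x + \dots + x^{\ell(D)} \right) \\
&= x\, f_L(x)\, \frac{x f_R(x) - f_R(1)}{x-1}.
\end{align*}
This is the recursion \eqref{eq:rec}, so $f_T = \BT_T$ for all $T$.

For the second formula, let $T^*$ be the mirror image of the tree $T$. Mirroring exchanges left and right subtrees, borders and rotations. Hence $\tilde{\BT}_T = \BT_{T^*}$ and $r(S) = \ell(S^*)$, and $S \geq T$ holds if and only if $S^* \leq T^*$. The first formula for $T^*$ is then the second formula for $T$.
\end{proof}

As an example, take $L = [\,]$ and $R = [[\,]]$. Then $A = L$, while $BC$ is $[[\,]]$ or $[\,][\,]$. The five resulting trees are listed in Figure~\ref{fig:example}, in agreement with
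\[
\BT_{L[R]}(x) = x \cdot x \cdot \frac{x(x + x^2) - 2}{x-1} = 2x^2 + 2x^3 + x^4.
\]

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|}
\hline
$BC$ & $B$ & $C$ & $S = A[B]C$ & $x^{\ell(S)}$ \\
\hline
$[[\,]]$ & $[[\,]]$ & $\emptyset$ & $[\,]\rt{[[\,]]}$ & $x^2$ \\
 & $\emptyset$ & $[[\,]]$ & $[\,]\rt{}[[\,]]$ & $x^3$ \\
\hline
$[\,][\,]$ & $[\,][\,]$ & $\emptyset$ & $[\,]\rt{[\,][\,]}$ & $x^2$ \\
 & $[\,]$ & $[\,]$ & $[\,]\rt{[\,]}[\,]$ & $x^3$ \\
 & $\emptyset$ & $[\,][\,]$ & $[\,]\rt{}[\,][\,]$ & $x^4$ \\
\hline
\end{tabular}
\caption{The trees below a tree of size $4$. The large brackets are those that come from its root.}
\label{fig:example}
\end{figure}

\section{Final comments}
\label{sec:final}

\subsection{The functional equation}

Let $|T|$ be the number of nodes of $T$. By Theorem~\ref{thm:main}, the series $\Phi(x,y) := \sum_T y^{|T|} \BT_T(x)$ counts Tamari intervals by their size and by the left border of their lower tree. Summing \eqref{eq:rec} over all pairs $(L,R)$ gives Chapoton's equation, in the normalization of \cite{CP13}:
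\begin{equation}
\Phi(x,y) = 1 + xy\, \Phi(x,y)\, \frac{x \Phi(x,y) - \Phi(1,y)}{x-1}.
\end{equation}

\subsection{A second statistic}

Ch\^atel and Pons also record the number $d(S)$ of nodes of $S$ with a non-empty right subtree. This is the number of blocks other than $[\,]$. So $d(A[B]C)$ equals $d(A) + d(BC) + 1$, except that the last term is absent when $B$ is empty, that is, when $C$ is the whole of $BC$. For $g_T(x) := \sum_{S \leq T} x^{\ell(S)} b^{d(S)}$, Proposition~\ref{prop:main} therefore gives
\begin{equation}
g_{L[R]}(x) = x\, g_L(x) \left( b\, \frac{x g_R(x) - g_R(1)}{x-1} + (1-b)\, g_R(x) \right),
\end{equation}
which is the bivariate recursion of \cite[Section~4.1]{CP13}.

\end{document}
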